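\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\rH}{\mathrm{H}}

\begin{document}

\title{The Tsen--Lang theorem with coefficients of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of rational functions in $m$ variables with algebraically closed constants, every form of degree $e$ in more than $e^m$ variables has a nontrivial zero.
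We determine exactly when this bound is attained by a form whose coefficients are polynomials of degree at most $d$: this happens if and only if $2d \geq (e-1)(m+1)$.
The classical examples need $d = (e-1)m$.

Our forms are explicit, and the construction works over every field.
As applications, we characterize the multidegrees for which the Tsen--Lang bound is the exact criterion for a very general hypersurface fibration over a product of projective spaces to have a rational section, and we prove a sharp discrete Brunn--Minkowski inequality.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection{The Tsen--Lang theorem}
Fix integers $e \geq 2$ and $m \geq 1$.
A homogeneous form over a field is \emph{anisotropic} if its only zero over that field is the origin.
A field is $C_i$ if every anisotropic form over it, of any degree $e$, has at most $e^i$ variables.
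By the theorem of Tsen and Lang \cite{tsen}, \cite{lang}, the field $k(x_1, \dots, x_m)$ is $C_m$ when $k$ is algebraically closed.
The bound is attained by the diagonal form
\begin{equation}
\label{eq:diagonal}
    \sum_{a \in Q} x^a y_a^e, \qquad Q = \{0, 1, \dots, e-1\}^m .
\end{equation}

We say that a form over $k(x_1, \dots, x_m)$ has \emph{coefficient degree at most $d$} if its coefficients are polynomials of total degree at most $d$.
Such a form in $n+1$ variables is the equation of a hypersurface of bidegree $(d,e)$ in $\bP^m \times \bP^n$, and it is anisotropic exactly when the projection of this hypersurface to $\bP^m$ has no rational section.
The Tsen--Lang bound does not involve $d$, and for small $d$ it is far from optimal.

\begin{question}
\label{question:main}
For which $d$ is there an anisotropic form of degree $e$ in $e^m$ variables over $k(x_1, \dots, x_m)$ with coefficient degree at most $d$?
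\end{question}

The form \eqref{eq:diagonal} shows that $d \geq (e-1)m$ is enough.
No diagonal form with monomial coefficients does better, since its exponents must represent every class modulo $e$.

The degrees of the coefficients of anisotropic forms have played a large role in the rationality problem.
Schreieder's results on quadric bundles and hypersurfaces \cite{schreieder-quadric}, \cite{schreieder-slopes}, \cite{schreieder-torsion} are built on subforms of \eqref{eq:diagonal}, and the degrees of the monomials enter into the resulting bounds.
The recent proofs of stable irrationality for very general hypersurfaces of degree at least five by Hotchkiss \cite{hotchkiss}, and for very general quartics by B\"ohning--von Bothmer--Pirutka--Zhang \cite{bbpz}, also depend on realizing large anisotropic quadratic forms by equations of small degree.

\subsection{The optimal degree}
Our main result answers Question~\ref{question:main} for all $m$ and $e$, in every characteristic.

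\begin{theorem}
\label{thm:main}
Let $k$ be an algebraically closed field.
There is an anisotropic form of degree $e$ in $e^m$ variables over $k(x_1, \dots, x_m)$ with coefficient degree at most $d$ if and only if
\begin{equation}
\label{eq:threshold}
    2d \geq (e-1)(m+1).
\end{equation}
\end{theorem}

The necessity of \eqref{eq:threshold} comes from carrying Lang's dimension count to second order.
The substance of the theorem is the converse.
At the threshold, a large share of the monomials in \eqref{eq:diagonal} are too big to be used as coefficients; the share tends to one half as $m$ grows.
We match each such monomial $x^a$ with the complementary monomial $(x_1 \cdots x_m)^{e-1}/x^a$, which has degree to spare.
We then replace the two corresponding terms of \eqref{eq:diagonal} by a single binary form.
This form has small coefficients, but from the point of view of a suitable valuation it behaves like the two terms it replaces.

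\begin{example}
\label{ex:small}
For $e = 2$ and $m = 3$, the construction gives the anisotropic quadratic form
\[
    (z - x_1 y)^2 + x_2 x_3\, yz + \sum_{i} x_i\, y_i^2 + \sum_{i < j} x_i x_j\, y_{ij}^2
\]
in $8$ variables, with coefficient degree $2$.
For $e = 3$ and $m = 2$, it gives the anisotropic cubic form
\[
    (z - x_1 y)^3 + x_2^2\, y z^2 + \sum_{a \neq (0,0), (2,2)} x^a y_a^3
\]
in $9$ variables, with coefficient degree $3$.
\end{example}

\begin{remark}[Related constructions]
The use of a valuation to prove anisotropy is classical; it is how one treats \eqref{eq:diagonal}.
The idea of simulating a diagonal term of large degree by an expression in binomials of small degree appears in \cite[\S 4]{bbpz}, where products of $2 \times 2$ minors degenerate to a subform of a Pfister form.
What is needed here, in addition, is a construction that wastes no degree and no variables, and that applies to forms of any degree.
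\end{remark}

The construction makes no use of the base field, and it may be started from any anisotropic form.

\begin{theorem}
\label{thm:construction}
Let $k$ be any field, and let $\Phi$ be an anisotropic form of degree $e$ in $\nu$ variables over $k$.
If \eqref{eq:threshold} holds, then there is a form $F$ of degree $e$ in $\nu e^m$ variables over $K = k(x_1, \dots, x_m)$ with the following properties:
\begin{enumerate}
    \item \label{item:coefficients}
    Each coefficient of $F$ is a linear combination of the coefficients of $\Phi$, with multipliers in $\bZ[x_1, \dots, x_m]$ of degree at most $d$.
    \item \label{item:anisotropic}
    $F$ is anisotropic over $K$.
    \item \label{item:prime-to-p}
    Suppose that $e$ is a power of a prime $p$, and that $\Phi$ is anisotropic over every finite extension of $k$ of degree prime to $p$.
    Then $F$ is anisotropic over every finite extension of $K$ of degree prime to $p$.
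\end{enumerate}
\end{theorem}

Iterating Theorem~\ref{thm:construction} leads to the following generalization of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:multigraded}
Let $k$ be a $C_i$ field which admits an anisotropic form of degree $e$ in $e^i$ variables.
Divide $x_1, \dots, x_m$ into groups of sizes $m_1, \dots, m_s \geq 1$, and let $d_1, \dots, d_s \geq 0$.
The following are equivalent:
\begin{enumerate}
    \item There is an anisotropic form of degree $e$ in $e^{m+i}$ variables over $k(x_1, \dots, x_m)$ whose coefficients are polynomials of degree at most $d_j$ in the $j$th group, for every $j$.
    \item $2 d_j \geq (e-1)(m_j + 1)$ for every $j$.
\end{enumerate}
\end{theorem}

The hypothesis holds with $i = 0$ for algebraically closed fields.
It holds with $i = 1$ for finite fields, by Chevalley's theorem and the norm form of $\bF_{q^e}/\bF_q$.
In particular, the threshold over $\bF_q(x_1, \dots, x_m)$ is again \eqref{eq:threshold}.

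\subsection{Rational sections}
Let $B = \bP^{m_1} \times \cdots \times \bP^{m_s}$, let $m = \dim B$, and let $L = \mathcal{O}(d_1, \dots, d_s)$ with all $d_j \geq 0$.
The inequalities in Theorem~\ref{thm:multigraded} say that the class $2L + (e-1)K_B$ is effective.

\begin{corollary}
\label{cor:sections}
Let $k$ be an uncountable algebraically closed field, and let $X \subseteq B \times \bP^n$ be a hypersurface of multidegree $(d_1, \dots, d_s, e)$, with $n \geq 1$.
\begin{enumerate}
    \item \label{item:not-effective}
    If $2L + (e-1)K_B$ is not effective and $n \geq e^m - 1$, then $X \to B$ has a rational section.
    \item \label{item:effective}
    If $2L + (e-1)K_B$ is effective and $X$ is very general, then $X \to B$ has a rational section if and only if $n \geq e^m$.
    \item \label{item:multisection}
    In the situation of \eqref{item:effective}, suppose that $n < e^m$ and that $e$ is a power of a prime $p$.
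    Then every subvariety of $X$ which is generically finite and dominant over $B$ has degree over $B$ divisible by $p$.
\end{enumerate}
\end{corollary}

Thus the Tsen--Lang bound is the exact criterion for a very general fibration to have a rational section precisely when $2L + (e-1)K_B$ is effective.

\begin{remark}[Integral Hodge classes]
Divisibility of the degrees of multisections is a standard source of counterexamples to the integral Hodge conjecture, cf.\ \cite{ctv}.
In Corollary~\ref{cor:sections}\eqref{item:multisection}, take $k = \bC$ and $n \geq m + 2$.
Then $X$ is a smooth ample divisor with $2m < \dim X$, so $\rH_{2m}(X, \bZ) \to \rH_{2m}(B \times \bP^n, \bZ)$ is an isomorphism.
The preimage of $[B \times \mathrm{pt}]$ is an integral Hodge class of degree one over $B$, and hence it is not algebraic.
This applies, for instance, to the very general Fano hypersurface of bidegree $(2,2)$ in $\bP^3 \times \bP^7$.
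\end{remark}

\subsection{A discrete Brunn--Minkowski inequality}
For a finite set $T \subseteq \bZ^m$, we write $eT$ for the $e$-fold sumset $T + \cdots + T$.
The inequality $|eT| \geq e^m |T|$ suggested by the Brunn--Minkowski theorem is false, but it can be repaired by thickening the sumset.
For example, Green and Tao \cite{green-tao} show that $|2T + \{0,1\}^m| \geq 2^m |T|$.
Theorem~\ref{thm:main} identifies the smallest simplex
\[
    \Delta_d = \{a \in \bZ_{\geq 0}^m \mid a_1 + \cdots + a_m \leq d\}
\]
which can take the place of the cube.

\begin{corollary}
\label{cor:sumsets}
The inequality $|eT + \Delta_d| \geq e^m |T|$ holds for every finite set $T \subseteq \bZ^m$ if and only if $2d \geq (e-1)(m+1)$.
\end{corollary}

By comparison, $\Delta_d$ contains a translate of the cube $Q$ only when $d \geq (e-1)m$.

\subsection{Below the threshold}
When \eqref{eq:threshold} fails, one may ask for the largest number of variables of an anisotropic form with coefficient degree at most $d$.
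We do not determine this number.
Proposition~\ref{prop:rate} gives upper and lower bounds, which determine its exponential growth rate in $m$.

\subsection{Organization of the paper}
The dimension count, and with it the necessity of \eqref{eq:threshold}, is in \S\ref{sec:counting}.
In \S\ref{sec:blocks}, we study the values of the binary blocks from which our forms are assembled.
The matching of monomials is carried out in \S\ref{sec:construction}, which completes the proofs of Theorems~\ref{thm:main}, \ref{thm:construction}, and \ref{thm:multigraded}.
The applications are proved in \S\ref{sec:applications}.

\subsection{Notation and conventions}
The field $k$ is arbitrary unless stated otherwise, and $K = k(x_1, \dots, x_m)$.
For $a \in \bZ^m$, we put $x^a = x_1^{a_1} \cdots x_m^{a_m}$ and $|a| = a_1 + \cdots + a_m$.
Valuations are written additively and may have any rank.
The value of a vector is the minimum of the values of its entries, and the value of $0$ is $\infty$.

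\section{Counting solutions}
\label{sec:counting}

We use two standard facts about $C_i$ fields, due to Lang and Nagata \cite{lang}, \cite{nagata}; see also \cite[Chapter 5]{pfister}.

\begin{theorem}[Lang--Nagata]
\label{thm:lang-nagata}
Let $k$ be a $C_i$ field.
\begin{enumerate}
    \item Any $r$ forms of degree $e$ over $k$ in more than $r e^i$ variables have a common nontrivial zero.
    \item An extension of $k$ of transcendence degree $j$ is a $C_{i+j}$ field.
\end{enumerate}
\end{theorem}

The next lemma is the usual substitution argument of Tsen and Lang.

\begin{lemma}
\label{lem:count}
Let $k$ be a $C_i$ field, and let $F$ be an anisotropic form of degree $e$ in $N$ variables over $K$ with coefficient degree at most $d$.
For every finite set $T \subseteq \bZ^m$,
\[
    N \, |T| \leq e^i \, |eT + \Delta_d| .
\]
\end{lemma}

\begin{proof}
Substitute $y_j = \sum_{b \in T} c_{jb} x^b$ for the variables of $F$, where the $c_{jb}$ are $N|T|$ unknowns.
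The result is a Laurent polynomial with exponents in $eT + \Delta_d$, and each of its coefficients is a form of degree $e$ over $k$ in the $c_{jb}$.
A common nontrivial zero of these forms would give a nontrivial zero of $F$.
Now apply the first part of Theorem~\ref{thm:lang-nagata}.
\end{proof}

\begin{lemma}
\label{lem:second-order}
If $2d < (e-1)(m+1)$, then $e^m |\Delta_t| > |e\Delta_t + \Delta_d|$ for all large $t$.
\end{lemma}

\begin{proof}
We have $e \Delta_t + \Delta_d = \Delta_{et+d}$ and $|\Delta_t| = \binom{t+m}{m}$.
Therefore
\[
    m! \left( e^m |\Delta_t| - |\Delta_{et+d}| \right)
    = \prod_{j=1}^m (et + ej) - \prod_{j=1}^m (et + d + j).
\]
The right-hand side is a polynomial in $et$ of degree at most $m-1$.
The coefficient of $(et)^{m-1}$ is
\[
    \sum_{j=1}^m \bigl( (e-1) j - d \bigr) = \frac{m}{2} \bigl( (e-1)(m+1) - 2d \bigr),
\]
which is positive.
\end{proof}

\begin{proposition}
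\label{prop:necessity}
Let $k$ be a $C_i$ field.
If there is an anisotropic form of degree $e$ in $e^{m+i}$ variables over $K$ with coefficient degree at most $d$, then $2d \geq (e-1)(m+1)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:count} gives $e^m |\Delta_t| \leq |e \Delta_t + \Delta_d|$ for all $t \geq 0$, so the claim follows from Lemma~\ref{lem:second-order}.
\end{proof}

\section{Binary blocks}
\label{sec:blocks}

In this section and the next, $\Phi$ is an anisotropic form of degree $e$ in $\nu$ variables over $k$.
We set
\[
    \alpha = \lfloor e/2 \rfloor, \qquad \beta = \lceil e/2 \rceil .
\]
Write each monomial of $\Phi(u)$ as a product of $e$ entries of $u$, and replace $\beta$ of these factors by the corresponding entries of a second vector $w$.
This produces a form $\Psi(u,w)$ of bidegree $(\alpha, \beta)$, with the same coefficients as $\Phi$, such that
\[
    \Psi(u,u) = \Phi(u).
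\]
For Theorem~\ref{thm:main}, one only needs the case $\nu = 1$, $\Phi = u^e$, $\Psi = u^\alpha w^\beta$.

\subsection{The monomial valuation}
Order $\bZ^m$ by declaring that $a < b$ if $|a| < |b|$, or if $|a| = |b|$ and $a$ precedes $b$ lexicographically.
Sending a nonzero polynomial to its smallest exponent defines a valuation
\[
    v \colon K^\times \to \bZ^m ,
\]
which is trivial on $k$ and has residue field $k$.
It will be important that a monomial of smaller total degree has smaller value.

\begin{definition}
\label{def:admissible}
A valued field extension $(E, v)$ of $(K, v)$, with value group $\Gamma$, is \emph{admissible} if the map $\bZ^m / e\bZ^m \to \Gamma / e\Gamma$ is injective and $\Phi$ is anisotropic over the residue field of $E$.
The \emph{class} of an element $f \in E^\times$ is the image of $v(f)$ in $\Gamma / e\Gamma$.
\end{definition}

The field $K$ is itself admissible.
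For any admissible $E$, we regard $Q = \{0, \dots, e-1\}^m$ as a set of distinct classes.
Elements with different classes have different values, so a nonempty sum of nonzero elements with pairwise different classes is nonzero.

\begin{lemma}
\label{lem:prime-to-p}
Assume the hypotheses of Theorem~\ref{thm:construction}\eqref{item:prime-to-p}.
Then every finite extension $K'/K$ of degree prime to $p$ embeds over $K$ in an admissible field.
\end{lemma}

\begin{proof}
Let $K^h$ be the henselization of $(K,v)$.
It is separable algebraic over $K$, and it has the same value group and residue field.
The algebra $K' \otimes_K K^h$ is a product of fields, and one of the factors, say $E$, has degree prime to $p$ over $K^h$.
By Ostrowski's lemma, the ramification index $[\Gamma : \bZ^m]$ and the residue degree of $E/K^h$ both divide $[E : K^h]$, so both are prime to $p$.
Hence $\Phi$ is anisotropic over the residue field of $E$.
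Moreover, $\Gamma / \bZ^m$ has no $e$-torsion, which means that $\bZ^m \cap e\Gamma = e\bZ^m$.
\end{proof}

\subsection{The values of a block}
Let $E$ be an admissible field.

\begin{lemma}
\label{lem:values}
Let $u, w \in E^\nu$.
\begin{enumerate}
    \item \label{item:phi} If $u \neq 0$, then $v(\Phi(u)) = e \, v(u)$.
    \item \label{item:psi-bound} We have $v(\Psi(u,w)) \geq e \min\{v(u), v(w)\}$.
    \item \label{item:psi-exact} If $v(w-u) > v(u)$, then $v(\Psi(u,w)) = e \, v(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\eqref{item:psi-bound} holds because $\Psi$ has total degree $e$ and coefficients in $k$.
For the other two parts, we may divide $u$ and $w$ by an entry of $u$ of minimal value, and so assume that $v(u) = 0$.
The reduction $\bar u$ is then nonzero, so $\Phi(\bar u) \neq 0$, which proves \eqref{item:phi}.
In the situation of \eqref{item:psi-exact}, we have $\bar w = \bar u$, so $\Psi(u,w)$ reduces to $\Psi(\bar u, \bar u) = \Phi(\bar u) \neq 0$.
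\end{proof}

\begin{proposition}
\label{prop:block}
Let $f, g \in E^\times$ have different classes, and suppose that $v(f) < v(g)$.
If $u, w \in E^\nu$ are not both zero, then
\begin{equation}
\label{eq:block}
    f \, \Phi(w-u) + g \, \Psi(u,w)
\end{equation}
is nonzero, and its class is the class of $f$ or the class of $g$.
\end{proposition}

\begin{proof}
Let $r = \min\{v(u), v(w)\}$, so that $v(w-u) \geq r$.

Suppose first that $v(w-u) = r$.
By Lemma~\ref{lem:values}, the first term of \eqref{eq:block} has value $v(f) + er$, and the second has value at least $v(g) + er$.
Since $v(f) < v(g)$, the sum has value $v(f) + er$.

Suppose next that $v(w-u) > r$.
Then $v(u) = v(w) = r$.
By Lemma~\ref{lem:values}, the second term is nonzero and has the class of $g$, while the first term either vanishes or has the class of $f$.
The two terms therefore have different values, and the value of the sum is the smaller one.
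\end{proof}

\section{The anisotropic form}
\label{sec:construction}

From now until the end of \S\ref{ssec:assembling}, we assume that $2d \geq (e-1)(m+1)$.

\subsection{Matching monomials}
For $a \in Q$, let
\[
    a^* = (e-1-a_1, \dots, e-1-a_m) \in Q .
\]
We call $a$ \emph{large} if $|a| > d$.
In that case,
\[
    |a^*| = (e-1)m - |a| < (e-1)m - d < d,
\]
so $a^*$ is not large.
It follows that $Q$ is the disjoint union of the pairs $\{a, a^*\}$, for $a$ large, and of a remaining set $Q_0$ whose elements satisfy $|a| \leq d$.

\begin{lemma}
\label{lem:matching}
If $a \in Q$ is large, then there are monomials $\lambda, \mu, c \in \bZ[x_1, \dots, x_m]$ such that:
\begin{enumerate}
    \item \label{item:factor} $x^a = c \, \lambda^\alpha \mu^\beta$ and $\deg c \leq d$.
    \item \label{item:room} $|a^*| + e \max\{\deg \lambda, \deg \mu\} \leq d$.
    \item \label{item:dominance} $|a^*| + e \deg(\lambda \mu) < |a|$.
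\end{enumerate}
\end{lemma}

\begin{proof}
We introduce a homogenizing variable $x_0$.
There are unique integers $0 \leq a_0 \leq e-1$ and $\kappa \geq 1$ with
\begin{equation}
\label{eq:kappa}
    a_0 + |a| = d + e \kappa .
\end{equation}
Let $b$ be the number of indices $0 \leq j \leq m$ for which $a_j \geq \beta$.
Each remaining index satisfies $a_j \leq \beta - 1 \leq (e-1)/2$.
Therefore
\[
    d + e\kappa = \sum_{j=0}^m a_j \leq \frac{(e-1)(m+1)}{2} + \frac{(e-1) b}{2} \leq d + \frac{(e-1)b}{2},
\]
and so $b \geq 2\kappa$.

Choose disjoint sets $I, J \subseteq \{0, \dots, m\}$, each of size $\kappa$, such that $a_j \geq \beta$ for all $j \in I \cup J$.
If $a_0 \geq \alpha$ and $0 \notin I \cup J$, then replace one element of $I$ by $0$.
After this adjustment,
\[
    a_j \geq \alpha \ \text{ for } j \in I, \qquad
    a_j \geq \beta \ \text{ for } j \in J, \qquad
    0 \in I \cup J \ \text{ whenever } a_0 \geq \alpha .
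\]
Put $\tilde\lambda = \prod_{j \in I} x_j$ and $\tilde\mu = \prod_{j \in J} x_j$.
Then $\tilde\lambda^\alpha \tilde\mu^\beta$ divides $x_0^{a_0} x^a$, and by \eqref{eq:kappa} the quotient $\tilde c$ has degree $d$.
Let $\lambda, \mu, c$ be obtained from $\tilde\lambda, \tilde\mu, \tilde c$ by setting $x_0 = 1$.
This gives \eqref{item:factor}.

Both $\lambda$ and $\mu$ have degree at most $\kappa$.
By \eqref{eq:kappa},
\[
    |a^*| + e\kappa = (e-1)m + a_0 - d \leq (e-1)(m+1) - d \leq d,
\]
which gives \eqref{item:room}.

Finally, let $\epsilon = 1$ if $0 \in I \cup J$, and let $\epsilon = 0$ otherwise, so that $\deg(\lambda\mu) = 2\kappa - \epsilon$.
Using \eqref{eq:kappa} again, we find
\begin{align*}
    |a^*| + e \deg(\lambda\mu) - |a|
    &= (e-1)m + 2(e\kappa - |a|) - e\epsilon \\
    &= (e-1)m + 2a_0 - 2d - e\epsilon \\
    &\leq 2a_0 - (e-1) - e\epsilon .
\end{align*}
If $a_0 \geq \alpha$, then $\epsilon = 1$ and $2a_0 \leq 2e - 2$.
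If $a_0 < \alpha$, then $2a_0 \leq e - 2$.
In either case the last line is at most $-1$, which gives \eqref{item:dominance}.
\end{proof}

\subsection{Assembling the blocks}
\label{ssec:assembling}

\begin{construction}
\label{constr:form}
For each large $a \in Q$, choose $\lambda_a, \mu_a, c_a$ as in Lemma~\ref{lem:matching}.
For vectors $y, z$ of $\nu$ variables each, define
\[
    F_a(y,z) = x^{a^*} \, \Phi(\lambda_a z - \mu_a y) + c_a \, \Psi(y,z).
\]
Using a separate set of variables for each summand, we then define
\begin{equation}
\label{eq:form}
    F = \sum_{a \text{ large}} F_a(y_a, z_a) + \sum_{a \in Q_0} x^a \, \Phi(y_a).
\end{equation}
There is one vector of $\nu$ variables for each element of $Q$, so $F$ is a form of degree $e$ in $\nu e^m$ variables.
\end{construction}

\begin{proposition}
\label{prop:anisotropy}
The form $F$ is anisotropic over every admissible field $E$.
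\end{proposition}

\begin{proof}
Let $a$ be large, and let $y, z \in E^\nu$ be vectors which are not both zero.
Write $y = \lambda_a u$ and $z = \mu_a w$.
Since $\Psi$ has bidegree $(\alpha, \beta)$, Lemma~\ref{lem:matching}\eqref{item:factor} gives
\[
    F_a(y,z) = f \, \Phi(w-u) + g \, \Psi(u,w), \qquad f = x^{a^*} (\lambda_a \mu_a)^e, \quad g = x^a .
\]
The classes of $f$ and $g$ are $a^*$ and $a$, which are different.
By Lemma~\ref{lem:matching}\eqref{item:dominance}, the monomial $f$ has smaller total degree than $g$, so $v(f) < v(g)$.
Proposition~\ref{prop:block} now shows that $F_a(y,z)$ is nonzero, of class $a$ or $a^*$.

Similarly, if $a \in Q_0$ and $y \in E^\nu$ is nonzero, then $x^a \Phi(y)$ is nonzero of class $a$, by Lemma~\ref{lem:values}\eqref{item:phi}.

Now evaluate \eqref{eq:form} at a nonzero vector over $E$.
At least one summand is nonzero.
The pairs $\{a, a^*\}$ and the singletons in $Q_0$ are pairwise disjoint, so the nonzero summands have pairwise different classes.
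Hence their sum is nonzero.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Take $F$ from Construction~\ref{constr:form}.
Expanding $x^{a^*} \Phi(\lambda_a z - \mu_a y)$ multiplies the coefficients of $\Phi$ by integers and by monomials $x^{a^*} \lambda_a^j \mu_a^{e-j}$, which have degree at most $d$ by Lemma~\ref{lem:matching}\eqref{item:room}.
The other multipliers are the monomials $c_a$ for $a$ large and $x^a$ for $a \in Q_0$, and these also have degree at most $d$.
This proves \eqref{item:coefficients}.
Part~\eqref{item:anisotropic} is Proposition~\ref{prop:anisotropy} for $E = K$, and part~\eqref{item:prime-to-p} follows from the same proposition and Lemma~\ref{lem:prime-to-p}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:multigraded}]
Theorem~\ref{thm:main} is the case $i = 0$, $s = 1$ of Theorem~\ref{thm:multigraded}, so we prove the latter.

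Suppose that a form as in (1) exists, and fix $j$.
Let $k'$ be the field generated over $k$ by the variables outside the $j$th group.
By Theorem~\ref{thm:lang-nagata}, $k'$ is a $C_{i+m-m_j}$ field.
Proposition~\ref{prop:necessity}, applied to $k'$ and the $m_j$ variables of the $j$th group, gives $2d_j \geq (e-1)(m_j+1)$.

Conversely, suppose that (2) holds.
Let $k_j$ be the field generated over $k$ by the first $j$ groups of variables, and let $\Phi_0$ be an anisotropic form of degree $e$ in $e^i$ variables over $k_0 = k$.
For $j = 1, \dots, s$, apply Theorem~\ref{thm:construction} to $\Phi_{j-1}$ over $k_{j-1}$, with $(m_j, d_j)$ in place of $(m,d)$, to obtain an anisotropic form $\Phi_j$ over $k_j$.
By Theorem~\ref{thm:construction}\eqref{item:coefficients}, the coefficients of $\Phi_j$ have degree at most $d_j$ in the $j$th group, and their degrees in the earlier groups do not increase.
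The form $\Phi_s$ has $e^{m+i}$ variables and satisfies (1).
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Sections and multisections}
The passage from one example to the very general member of a family is a specialization argument of a familiar kind, cf.\ \cite{kollar}.

\begin{proof}[Proof of Corollary~\ref{cor:sections}]
A rational section of $X \to B$ is the same thing as a nontrivial zero, up to scaling, of the equation of $X$ over $k(B)$.
For \eqref{item:not-effective}, set all but $e^m$ of the coordinates of $\bP^n$ equal to zero and apply Theorem~\ref{thm:multigraded}.
In \eqref{item:effective}, a section exists for $n \geq e^m$ by Theorem~\ref{thm:lang-nagata}.

Suppose now that $2L + (e-1)K_B$ is effective and that $n < e^m$.
Let $\Pi$ be the projective space of hypersurfaces of multidegree $(d_1, \dots, d_s, e)$ in $B \times \bP^n$.
Take the form $\Phi_s$ from the proof of Theorem~\ref{thm:multigraded}, starting from $\Phi_0 = u^e$.
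Restricting it to $n+1$ of its variables and homogenizing, we obtain a member $X_0 \in \Pi$ without a rational section.

For $t \geq 0$, let $P_t$ be the projective space of nonzero $(n+1)$-tuples of sections of $\mathcal{O}_B(t, \dots, t)$.
The pairs $(y, X) \in P_t \times \Pi$ such that the equation of $X$ vanishes identically at $y$ form a closed subset.
Its image in $\Pi$ is closed and does not contain $X_0$.
Every member with a rational section lies in one of these countably many images, which proves \eqref{item:effective}.

For \eqref{item:multisection}, we apply Theorem~\ref{thm:construction}\eqref{item:prime-to-p} at each step in the construction of $\Phi_s$.
It shows that every closed point of the generic fiber of $X_0 \to B$ has degree divisible by $p$.
For a closed subscheme $Z \subseteq B \times \bP^n$ of dimension $m$, let $\deg_B Z$ be the intersection number of its fundamental $m$-cycle with a fiber of the projection to $B$.
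Then $p$ divides $\deg_B Z$ whenever $Z \subseteq X_0$.

The Hilbert scheme of $m$-dimensional closed subschemes of $B \times \bP^n$ has countably many connected components.
Each of them is projective, and $\deg_B$ is constant on it.
For a component $H$ on which $\deg_B$ is prime to $p$, the members of $\Pi$ containing some $Z \in H$ form a closed subset which misses $X_0$.
A very general $X$ lies in none of these subsets.
\end{proof}

\subsection{Sumsets}

\begin{proof}[Proof of Corollary~\ref{cor:sumsets}]
If $2d \geq (e-1)(m+1)$, apply Lemma~\ref{lem:count}, with $k = \bC$ and $i = 0$, to the form given by Theorem~\ref{thm:main}.
Otherwise, Lemma~\ref{lem:second-order} shows that the inequality fails for $T = \Delta_t$ with $t$ large.
\end{proof}

\subsection{Smaller coefficients}
Let $k$ be algebraically closed, and let $N(m,d,e)$ be the largest number of variables of an anisotropic form of degree $e$ over $K$ with coefficient degree at most $d$.
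Theorem~\ref{thm:main} says that $N(m,d,e) = e^m$ exactly when \eqref{eq:threshold} holds.
For other values of $d$, the classical arguments give the following estimate.

\begin{proposition}
\label{prop:rate}
For every real number $0 < q \leq 1$,
\[
    |Q \cap \Delta_d| \leq N(m,d,e) \leq q^{-d} \, (1 + q + \cdots + q^{e-1})^{m+1} .
\]
If $e$ is fixed, $m \to \infty$, and $d/m \to \delta > 0$, then
\[
    N(m,d,e)^{1/m} \longrightarrow \inf_{0 < q \leq 1} q^{-\delta} \, (1 + q + \cdots + q^{e-1}).
\]
\end{proposition}

\begin{proof}
The lower bound is given by the terms of \eqref{eq:diagonal} with $|a| \leq d$, whose nonzero values have pairwise different classes.

Write $N = N(m,d,e)$.
By Lemma~\ref{lem:count}, we have $N |\Delta_t| \leq |\Delta_{et+d}|$ for all $t \geq 0$.
For $q < 1$, multiplying by $q^{et+d}$ and summing over $t$ gives
\[
    \frac{N q^d}{(1-q^e)^{m+1}} \leq \sum_{j \geq 0} |\Delta_j| \, q^j = \frac{1}{(1-q)^{m+1}} .
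\]
This is the upper bound, and the case $q = 1$ follows by continuity.

Finally, $e^{-m} |Q \cap \Delta_d|$ is the probability that a sum of $m$ independent random variables, each uniform on $\{0, \dots, e-1\}$, is at most $d$.
By Cram\'er's theorem \cite[Theorem 2.2.3]{dembo-zeitouni}, $|Q \cap \Delta_d|^{1/m}$ converges to the stated infimum.
Together with the upper bound, this proves the last claim.
\end{proof}

\end{document}
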